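\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\ch}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}

\begin{document}
\title[Zero-full laws for shrinking convex targets]{Zero-full laws for shrinking convex targets in $\beta$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a product of $\beta$-transformations with real bases $\beta_1,\dots,\beta_d>1$, and let $W(\cp)$ be the set of $x$ such that $T^nx\in P_n$ infinitely often. He computed the Hausdorff dimension of $W(\cp)$ for parallelepipeds $P_n$. We determine its Hausdorff $f$-measure, for every dimension function $f$ and all convex targets with non-empty interior: it is zero or full according as an explicit series converges or diverges. For $d\ge2$, such a law for convex targets was known for integer bases, rectangles parallel to the axes and a restricted class of $f$. We show that the criterion fails for general open targets and for general expanding toral endomorphisms, but that it gives the correct dimension in both cases. As a consequence, we obtain a closed dimension formula for shrinking balls under every expanding integer matrix.
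\end{abstract}
\maketitle

\section{Introduction}
The theorems of Khintchine and Jarn\'ik decide the Lebesgue and Hausdorff measures of sets of well approximable numbers by the convergence of a series. The shrinking target problem of Hill and Velani \cite{HV95} asks for similar information about the points whose orbits enter a sequence of small sets infinitely often. Its dimension theory is surveyed in \cite{HHL}. Much less is known about Hausdorff measure, especially for maps that are not conformal.

Let $1<\beta_1\le\dots\le\beta_d$ be real numbers, let $T_\beta x=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$, and put
\[T=T_{\beta_1}\times\dots\times T_{\beta_d},\qquad A=\diag(\beta_1,\dots,\beta_d).\]
For a sequence $\cp=\{P_n\}_{n\ge1}$ of subsets of $[0,1)^d$, let
\[W(\cp)=\{x\in[0,1)^d:T^nx\in P_n\text{ for infinitely many }n\}.\]
Li, Liao, Velani and Zorin \cite{LLVZ} found the Lebesgue measure of $W(\cp)$ for a wide class of targets, and its dimension for rectangles parallel to the axes. He \cite[Theorem 1.1]{He1} found the dimension for arbitrary parallelepipeds, together with membership of Falconer's large intersection class $\mathscr G^s([0,1]^d)$ \cite{Fa}.

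The closest result on Hausdorff measure is a later one of He \cite{He3}. It is a zero-full law for $\ch^f(W(\cp))$ under three assumptions: the $\beta_i$ are integers, the $P_n$ are rectangles parallel to the axes, and $f(r)/r^k$ is monotonic for each $1\le k\le d$. It is pointed out there that the method does not extend to non-integer bases. For real bases, \cite{He3} treats the case $d=1$ (see also \cite{CHW}) and deduces from it a law for hyperbolic targets and certain $f$. The centres in \cite{He3} may depend on $x$, a variant that we do not consider.

Our main theorem removes all three assumptions. A \emph{dimension function} is any continuous non-decreasing $f\colon[0,\infty)\to[0,\infty)$ with $f(0)=0$. We write $\hc^f$ for the Hausdorff $f$-content and $|E|$ for the diameter of $E$.

\begin{thm}\label{t:main}
Let $f$ be a dimension function. Assume one of the following.
\begin{enumerate}[\upshape(i)]
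\item Each $P_n$ is convex and has non-empty interior.
\item Each $P_n$ is open in $\R^d$, and there is $p_n\in[0,1]^d$ such that $p_n+\diag(t)(P_n-p_n)\subset P_n$ for all $t\in(0,1]^d$.
\item Each $P_n$ is open in $\R^d$ and $\sum_n|P_n|^{d_1}<\infty$, where $d_1=\#\{i:\beta_i=\beta_1\}$.
\end{enumerate}
Then
\begin{equation}\label{eq:law}
\ch^f\big(W(\cp)\big)=\begin{cases}0&\text{if }\sum_{n}\hc^f(T^{-n}P_n)<\infty,\\[2pt] \ch^f([0,1]^d)&\text{if }\sum_{n}\hc^f(T^{-n}P_n)=\infty.\end{cases}
\end{equation}
In case {\upshape(i)}, let $\gamma_{n,1},\dots,\gamma_{n,d}$ be the semi-axes of the ellipsoid of largest volume in the closure of $A^{-n}P_n$. Then, up to factors depending only on $A$, the $n$th term of the series equals
\begin{equation}\label{eq:Phi}
\Phi_n(f):=\inf_{0<r\le1}f(r)\prod_{i=1}^d\min\Big(\beta_i^n,\frac1r\Big)\max\Big(1,\frac{\gamma_{n,i}}r\Big).
\end{equation}
\end{thm}

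\begin{rem}
For a parallelepiped, the $\gamma_{n,i}$ are comparable to the lengths of the Gram--Schmidt vectors of \cite[Section 3]{He1}, since $A^{-n}P_n$ fills a fixed proportion of a box with sides comparable to those lengths. If $f(r)=r^s$ with $s\le d$, or if $f$ is as in \cite{He3}, the function in \eqref{eq:Phi} is monotonic between consecutive points among the $\beta_i^{-n}$ and $\gamma_{n,i}$. One then recovers the dimension formula of \cite{He1} and the series of \cite{He3}. In the divergence case the proof also gives a large intersection property for $f$ itself (see Lemma \ref{l:key}).
\end{rem}

\begin{rem}
Condition (ii) is modelled on Gallagher's property P \cite{Ga}. It holds for the hyperbolic targets $\{y\in(0,1)^d:\prod_i|y_i-a_i|<\psi(n)\}$ with $a\in[0,1]^d$. Condition (iii) puts no restriction on the shape of the targets.
\end{rem}

\begin{exmp}
Let $\beta>1$ and $(\beta_1,\beta_2)=(\beta,\beta^2)$. Fix $a\ge0$ and $\theta\in[0,\pi/2)$. For large $n$, let $P_n$ be a rectangle with sides $\beta^{-n}$ and $n^{-a}\beta^{-2n}$, whose long side makes the angle $\theta$ with the first axis. The two semi-axes are comparable to $\beta^{-2n}$ and $n^{-a}\beta^{-4n}$, so $\Phi_n(r^{5/4})$ is comparable to $n^{-a/4}$. The dimension of $W(\cp)$ is $5/4$ for every $a$, whereas $\ch^{5/4}(W(\cp))$ is infinite for $a\le4$ and zero for $a>4$.
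\end{exmp}

One would like \eqref{eq:law} to hold for all open targets. One would also like it to hold when $T$ is an \emph{expanding endomorphism}, that is, $Tx=Ax\bmod1$ for an integer matrix $A$ whose eigenvalues all have modulus greater than $1$. (In that case we identify $[0,1)^d$ with the torus, and open sets are those of the torus.) Both statements are false.

\begin{thm}\label{t:counter}
In each of the following situations, $\sum_n\hc^f(T^{-n}P_n)=\infty$ and $\ch^f(W(\cp))=0$.
\begin{enumerate}[\upshape(1)]
\item $T$ is any product of $\beta$-transformations, $f$ is any dimension function with $\ch^f([0,1]^d)>0$, $\{\delta_n\}$ is any sequence in $(0,1]$ with $\sum\delta_n^d=\infty$, and the $P_n$ are suitable open sets with $|P_n|\le\delta_n$.
\item $T$ is a suitable expanding endomorphism with $d=4$, $f$ is a suitable dimension function, and the $P_n$ are suitable open parallelepipeds.
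\end{enumerate}
\end{thm}

In particular, the summability in (iii) is sharp when all the bases are equal. At the level of dimension both obstructions disappear.

\begin{thm}\label{t:dim}
Let $T$ be a product of $\beta$-transformations or an expanding endomorphism. Let each $P_n$ be open, or convex with non-empty interior. Then
\[\hdim W(\cp)=s^*:=\inf\Big\{s>0:\sum_n\hc^s(T^{-n}P_n)<\infty\Big\}.\]
If $s^*>0$, then $W(\cp)$ contains a set in $\mathscr G^{s^*}([0,1]^d)$.
\end{thm}

An analogous series of contents occurs in the work of Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} on random covering sets.

For expanding endomorphisms, even the case of balls was only partly understood. Hill and Velani \cite{HV99} treated rapidly shrinking balls. General bounds, and formulae for special classes of matrices, are given in \cite{LLVZ,HPWZ,HHLW}. We obtain the general formula. Write $u^+=\max(u,0)$.

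\begin{thm}\label{t:balls}
Let $T$ be an expanding endomorphism with eigenvalues $\lambda_1,\dots,\lambda_d$, and put $l_i=\log|\lambda_i|$. Partition $\{1,\dots,d\}$ into sets $J_1,\dots,J_m$ so that each $\prod_{k\in J_j}(x-\lambda_k)$ is an irreducible polynomial in $\Q[x]$. Let $P_n$ be an open ball of radius $\psi(n)\in(0,1/2]$ with any centre, and let $\tau=\liminf_n-n^{-1}\log\psi(n)$. Then
\[\hdim W(\cp)=d-\max_{1\le i\le d}\frac1{\tau+l_i}\sum_{j=1}^m\Big(\tau\,\#J_j-\sum_{k\in J_j}(l_k-l_i)^+\Big)^+\]
if $\tau<\infty$, and $\hdim W(\cp)=0$ if $\tau=\infty$.
\end{thm}

\begin{exmp}
For $A=\left(\begin{smallmatrix}10&5&0\\5&5&0\\0&0&2\end{smallmatrix}\right)$ and $\psi(n)=e^{-n/10}$, the dimension is $3-\tau/(\tau+\log2)=2.873\ldots$. The upper bound of Hu, Huang, Li and Wu \cite{HHLW} equals $3-3\tau/\big(\tau+\log\frac{15+5\sqrt5}2\big)=2.887\ldots$ here. So their conjecture that this bound is always attained does not hold.
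\end{exmp}

We do not treat matrices that are neither diagonal nor integral, nor the Hausdorff measure in the setting of Theorem \ref{t:balls}.

The use of Hausdorff content for $\limsup$ sets follows \cite{KR,He2}, and the measures spread over full cylinders come from \cite{He1}. As in the mass transference principle of Beresnevich and Velani \cite{BV}, we must add up measures from many times $n$. The new step is the control of this sum. A maximal inequality bounds the contribution of the earlier times at most points and at all scales at once. A geometric lemma then extends this bound from one point to its whole cylinder. No mixing estimate and no lattice structure is needed, which is why real bases are allowed.

Section \ref{s:beta} counts full cylinders, and Section \ref{s:content} estimates the content of $T^{-n}P_n$. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorem \ref{t:counter} in Section \ref{s:counter}, and Theorems \ref{t:dim} and \ref{t:balls} in Section \ref{s:dim}.

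\section{$\beta$-transformation}\label{s:beta}
We use the maximum norm on $\R^d$. Thus the closed ball $B(x,r)$ is a cube, and cubes always have sides parallel to the axes. We write $\lm^d$ for Lebesgue measure, $\|\mu\|$ for the total mass of $\mu$, and $P^\circ$ for the interior of $P$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $A$.

Let $\beta>1$. A \emph{cylinder of level $n$} is a non-empty set obtained by prescribing the digits $\lfloor\beta T_\beta^jx\rfloor$, $0\le j<n$. It is an interval $[z,z+t\beta^{-n})$ with $0<t\le1$, on which $T_\beta^nx=\beta^n(x-z)$. It is \emph{full} if $t=1$. Two facts are immediate. Among the cylinders of level $n+1$ inside a cylinder of level $n$, only the last can fail to be full. Moreover, $T_\beta^m$ maps the full cylinders of level $n$ inside a full cylinder of level $m$ onto the full cylinders of level $n-m$.

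The next lemma is essentially known (see \cite{Re} and \cite[Section 2]{He3}). We include a proof because we need part (2) with a constant independent of the interval.

\begin{lem}\label{l:full}
There is $c_\beta>0$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item There are at most $\beta^{n+1}/(\beta-1)$ cylinders of level $n$, and at least $c_\beta\beta^n$ of them are full.
\item For every interval $I\subset[0,1]$ and all large $n$, the full cylinders of level $n$ inside $I$ have total length at least $c_\beta|I|/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u_j\le\beta^j$ be the number of full cylinders of level $j$. This sequence is non-decreasing, and $u_0=1$. A cylinder of level $n$ is determined by its last full ancestor, which may be the cylinder itself. So there are at most $\sum_{j\le n}u_j\le\beta^{n+1}/(\beta-1)$ cylinders of level $n$. There are also at least $\beta^n$ of them. Choose $J$ with $\beta^{1-J}/(\beta-1)\le1/2$. Then $\beta^n\le Ju_n+\beta^n/2$, and (1) holds with $c_\beta=1/(2J)$.

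For (2), fix $m$ such that the cylinders of level $m$ inside $I$ have total length at least $3|I|/4$. For $n\ge m$, each of them is a disjoint union of full cylinders of levels at most $n$ and at most one other cylinder of level $n$. For large $n$ these full cylinders have total length at least $|I|/2$. By (1), a proportion at least $c_\beta$ of each is filled by full cylinders of level $n$.
\end{proof}

A full cylinder of level $n$ for $T$ is a product of such cylinders for the $T_{\beta_i}$. These are the sets $z+A^{-n}[0,1)^d$, where $z$ runs over a product set $Z_n$ whose $i$th factor is $\beta_i^{-n}$-separated. By Lemma \ref{l:full}, there is $\kappa>0$ such that for every cube $D\subset[0,1]^d$ and all $n\ge n_0(D)$,
\begin{equation}\label{eq:kappa}
\text{the full cylinders of level $n$ inside $D$ have total volume at least }\kappa|D|^d.
\end{equation}
Note also that if $P\subset(0,1)^d$ is open, then so is $T^{-n}P$.

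\section{Hausdorff content of the preimages}\label{s:content}
For $0<\eta\le\infty$, let $\ch^f_\eta(E)$ be the infimum of $\sum f(|B_i|)$ over all covers of $E$ by cubes with $|B_i|\le\eta$, and let $\ch^f=\lim_{\eta\to0}\ch^f_\eta$. Sets of zero content have zero measure. We call $f$ \emph{regular} if $f(r)/r^d$ is positive and non-increasing.

\begin{prop}[{see \cite[Chapter II]{Ca} and \cite{BP}}]\label{p:frost}
Let $E$ be a Borel subset of a cube of side $\ell$.
\begin{enumerate}[\upshape(1)]
\item (Mass distribution principle.) If a measure $\mu$ on $E$ satisfies $\mu(B)\le cf(|B|)$ for all cubes with $|B|\le\ell$, then $\hc^f(E)\ge\|\mu\|/c$.
\item (Frostman's lemma.) If $f$ is regular, there is a measure $\nu$ on $E$ such that $\|\nu\|\gtrsim\hc^f(E)$ and $\nu(B(x,r))\le f(r)$ for all $x$ and $r$.
\end{enumerate}
\end{prop}

Put
\[Q_n(r)=A^nB(0,r),\qquad M_n(r)=\prod_{i=1}^d\min(\beta_i^n,1/r).\]
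The \emph{lift} of a finite measure $\sigma$ on $\R^d$ is the measure
\[\sigma^{[n]}(E)=(\det A)^{-n}\sum_{z\in Z_n}\sigma\big(A^n(E-z)\big).\]
If $\sigma$ is carried by $P\subset[0,1)^d$, then $\sigma^{[n]}$ is carried by $T^{-n}P$. It gives each full cylinder of level $n$ a mass equal to $\|\sigma\|$ times its volume, and so $\|\sigma^{[n]}\|\asymp\|\sigma\|$.

\begin{lem}\label{l:lift}
Let $0<r\le1$.
\begin{enumerate}[\upshape(1)]
\item For every $y$, the set $T^{-n}(y+Q_n(r))$ can be covered by $\lesssim M_n(r)$ cubes of side $r$.
\item If $\sigma$ is carried by $[0,1)^d$, then $\sigma^{[n]}(B(x,r))\lesssim M_n(r)^{-1}\sup_y\sigma(y+Q_n(r))$.
\end{enumerate}
\end{lem}
\begin{proof}
The set in (1) is a product. Its $i$th factor meets each of the $\lesssim\beta_i^n$ cylinders in an interval of length at most $2r$, and it is also covered by $\lceil1/r\rceil$ intervals of length $r$. For (2), the number of full cylinders that meet $B(x,r)$ is $\lesssim\prod_i\max(1,r\beta_i^n)=(\det A)^n/M_n(r)$.
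\end{proof}

\begin{lem}\label{l:open}
Let $f$ be regular and let $P\subset(0,1)^d$ be open. For every $n$ there is a measure $\sigma$ on $P$ with $\|\sigma\|\gtrsim\hc^f(T^{-n}P)$ and
\begin{equation}\label{eq:frost}
\sigma(y+Q_n(r))\lesssim M_n(r)f(r)\qquad(y\in\R^d,\ 0<r\le1).
\end{equation}
\end{lem}
\begin{proof}
Apply Frostman's lemma to $T^{-n}P$, push the measure forward by $T^n$, and use Lemma \ref{l:lift}(1).
\end{proof}

For convex targets we can use a uniform measure instead.

\begin{lem}\label{l:convex}
Let $P_n$ be convex with non-empty interior, and put $V_n(r)=\prod_i\min(1,r/\gamma_{n,i})$. There is a compact parallelepiped $R_n\subset P_n^\circ$ whose normalized Lebesgue measure $\nu_n$ satisfies, for all $r>0$,
\begin{equation}\label{eq:V}
\nu_n(y+Q_n(r))\lesssim V_n(r)\quad(y\in\R^d),\qquad\nu_n(y+Q_n(r))\gtrsim V_n(r)\quad(y\in R_n).
\end{equation}
Moreover, $\hc^f(T^{-n}P_n)\asymp\hc^f(T^{-n}P_n^\circ)\asymp\Phi_n(f)$ for every dimension function $f$.
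\end{lem}
\begin{proof}
Let $K$ be the rectangular box with the same centre and axes as the ellipsoid in Theorem \ref{t:main}, and with half-sides $\gamma_{n,i}/(2\sqrt d)$. Then $K\subset A^{-n}P_n^\circ$. By John's theorem \cite{Jo}, a bounded dilate of $K$ contains $A^{-n}P_n$. A cube of radius $r$ meets $K$ in volume $\lesssim\prod_i\min(r,\gamma_{n,i})$, and the reverse inequality holds if its centre is in $K$. So $R_n=A^nK$ satisfies \eqref{eq:V}.

Note that $\Phi_n(f)=\inf_{r\le1}f(r)M_n(r)/V_n(r)$. The set $P_n$ is covered by $\lesssim1/V_n(r)$ translates of $Q_n(r)$, so Lemma \ref{l:lift}(1) gives $\hc^f(T^{-n}P_n)\lesssim\Phi_n(f)$. On the other hand, $\sigma=\Phi_n(f)\nu_n$ satisfies \eqref{eq:frost}. Hence $\sigma^{[n]}(B(x,r))\lesssim f(r)$ by Lemma \ref{l:lift}(2), and the mass distribution principle gives $\hc^f(T^{-n}P_n^\circ)\gtrsim\Phi_n(f)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}
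The last assertion of the theorem is contained in Lemma \ref{l:convex}. It remains to prove \eqref{eq:law}.

\subsection{Convergence part}\label{ss:conv}
For every $N$ we have $\hc^f(W(\cp))\le\sum_{n\ge N}\hc^f(T^{-n}P_n)$. If the series converges, then $W(\cp)$ has zero content, and hence zero measure. This holds for any map and any targets.

\subsection{Divergence part}
For regular $f$, let $\mathscr G(f)$ be the class of $G_\delta$-sets $F\subset[0,1]^d$ for which there is $c>0$ such that $\hc^f(F\cap D)>c\,\hc^f(D)$ for all cubes $D\subset[0,1]^d$.

\begin{lem}[{\cite[Theorem 2.4]{He2}}]\label{l:He}
Let $f$ be regular. The class $\mathscr G(f)$ is closed under countable intersections, and each of its members $F$ satisfies $\ch^f(F)=\ch^f([0,1]^d)$.
\end{lem}

Suppose that the series diverges. By Lemma \ref{l:convex} we may replace convex targets by their interiors, so all the $P_n$ are open from now on.

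We may also assume that $f$ is regular, by a standard reduction. Put
\[g(r)=\inf_{0<\rho\le r}f(\rho)/\rho^d,\qquad f_*(r)=r^dg(r)=\inf_{0<t\le1}t^{-d}f(tr).\]
A cube of side $r$ is covered by at most $(2r/\rho)^d$ cubes of side $\rho\le r$. Therefore $\ch^{f_*}_\eta\le\ch^f_\eta\le2^d\ch^{f_*}_\eta$ for all $0<\eta\le\infty$. The contents do not all vanish, so $g$ is positive. As $f_*$ is non-decreasing and $g$ is non-increasing, $f_*$ is a regular dimension function, and its series diverges. The conclusion for $f_*$ says that either $W(\cp)$ has infinite measure or its complement is null. Both alternatives pass to $f$. So we assume that $f(r)=r^dg(r)$.

Next we show that the measures on the targets can be chosen to be insensitive to small displacements, at all scales simultaneously, outside a small set. For non-empty $J\subset\{1,\dots,d\}$, let $\pi_J$ be the projection onto the coordinates in $J$. Call $Y\subset\R^d$ \emph{$\varepsilon$-thin} if $Y=\bigcup_J\pi_J^{-1}S_J$ for Borel sets $S_J\subset[-4,4]^J$ with $\sum_J\lm^{\#J}(S_J)\le\varepsilon$. For such a set and any cube $D$ with $|D|\ge\beta_1^{-m}$,
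\begin{equation}\label{eq:thin}
\lm^d\big(D\cap(Z_m+A^{-m}Y)\big)\lesssim\varepsilon|D|^d.
\end{equation}
Indeed, for each $J$ only $\lesssim\prod_{i\in J}|D|\beta_i^m$ points of $\pi_JZ_m$ contribute. Each contributes volume at most $\lm^{\#J}(S_J)|D|^{d-\#J}\prod_{i\in J}\beta_i^{-m}$.

\begin{lem}\label{l:stable}
There are a constant $C=C(d)$, a summable sequence $a_n\ge0$, measures $\sigma_n$ on $P_n$ and measures $\tilde\sigma_n$ on $[-4,4]^d$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item $\sigma_n$ satisfies \eqref{eq:frost}, $\|\sigma_n\|\gtrsim\hc^f(T^{-n}P_n)$, and $\|\tilde\sigma_n\|\lesssim\|\sigma_n\|$.
\item For each $0<\delta<1$ there is a $C(a_n+\sqrt\delta)$-thin set $Y_n(\delta)$ such that
\begin{equation}\label{eq:stable}
\sigma_n(y+Q_n(r))\le\tilde\sigma_n(y'+Q_n(4r))
\end{equation}
whenever $r>0$, $y'\notin Y_n(\delta)$ and $|y-y'|\le\delta$.
\end{enumerate}
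\end{lem}
\begin{proof}
We treat the three hypotheses in turn, and write $Q=Q_n$.

\noindent\textbf{Case (i).} Take $a_n=0$ and $\sigma_n=\Phi_n(f)\nu_n$, and let $\tilde\sigma_n$ be a large constant multiple of $\sigma_n$. Then (1) follows from Lemma \ref{l:convex}. For $1\le j\le d$ write $\pi_j=\pi_{\{1,\dots,j\}}$, and put
\[\mathcal R_j=\{0\}\cup\{2^{-l}\beta_j^{-n}:l\in\Z,\ \delta\le2^{-l}\le1\},\qquad F_{j,\rho}=\pi_j(R_n+Q(\rho))\quad(\rho\in\mathcal R_j).\]
Each $F_{j,\rho}$ is a compact convex subset of $[-1,2]^j$. Adding a segment of length $4\delta$ parallel to an axis to a convex set increases its volume by $4\delta$ times the volume of a projection. So the shell $(F_{j,\rho}+[-2\delta,2\delta]^j)\setminus F_{j,\rho}$ has measure $\lesssim\delta$. Let $S_j$ be the union of these shells over $\rho\in\mathcal R_j$. Then
\[\lm^j(S_j)\lesssim\delta\big(2+\log_2(1/\delta)\big)\lesssim\sqrt\delta.\]
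Put $Y_n(\delta)=\bigcup_j\pi_j^{-1}S_j$.

The left side of \eqref{eq:stable} vanishes unless $y\in R_n+Q(r)$. We claim that in this case $y'\in R_n+Q(3r)$. Let $j$ be the number of indices $i$ with $\beta_i^nr<1$. If $j=0$, then $y'-y\in Q(r)$ and the claim holds. Let $j\ge1$. If $\beta_j^nr<\delta$, put $\rho=0$; then $\pi_jy$ is within $\delta$ of $F_{j,\rho}$. Otherwise choose $\rho\in\mathcal R_j$ with $r\le\rho<2r$; then $\pi_jy\in F_{j,\rho}$. In both cases $\pi_jy'$ is within $2\delta$ of $F_{j,\rho}$. It is not in $S_j$, so it belongs to $F_{j,\rho}$. Thus some $p\in R_n$ satisfies $|y_i'-p_i|\le2\beta_i^nr$ for all $i\le j$. For $i>j$, since $|R_n|\le1\le\beta_i^nr$,
\[|y_i'-p_i|\le\delta+\beta_i^nr+1\le3\beta_i^nr.\]
This proves the claim. Hence $y'+Q(4r)\supset p+Q(r)$ for some $p\in R_n$, and \eqref{eq:stable} follows from \eqref{eq:V}.

\noindent\textbf{Case (ii).} Take $a_n=0$. Write $p=p_n$ and $h_t(y)=p+\diag(t)(y-p)$. With $\sigma$ given by Lemma \ref{l:open} for $P_n$, define
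\[\sigma_n=\int_{[1/2,1]^d}(h_t)_*\sigma\,\frac{dt}{t_1\cdots t_d},\qquad\tilde\sigma_n=\int_{[1/3,2]^d}(h_t)_*\sigma\,\frac{dt}{t_1\cdots t_d}.\]
For $t\in[1/2,1]^d$ we have $h_tP_n\subset P_n$, and $h_t^{-1}(y+Q(r))$ is covered by $2^d$ translates of $Q(r)$. This gives (1). Let $Y_n(\delta)=\bigcup_i\{y':|y_i'-p_i|\le2\delta\}$. If $y'\notin Y_n(\delta)$ and $|y-y'|\le\delta$, then $y=h_u(y')$ for some $u\in[1/2,3/2]^d$. It follows that $y+Q(r)\subset h_u(y'+Q(2r))$, and so
\[(h_t)_*\sigma\big(y+Q(r)\big)\le(h_{t/u})_*\sigma\big(y'+Q(2r)\big),\]
where $t/u$ is taken coordinatewise. The map $t\mapsto t/u$ preserves $dt/(t_1\cdots t_d)$ and sends $[1/2,1]^d$ into $[1/3,2]^d$. Integration gives \eqref{eq:stable}.

\noindent\textbf{Case (iii).} Take $a_n=|P_n|^{d_1}$, and let $\sigma_n=\tilde\sigma_n$ be given by Lemma \ref{l:open}. We may assume that $P_n$ contains a point $p$. Let
\[Y_n(\delta)=\{y':|y_i'-p_i|\le|P_n|+2\delta\text{ for all }i\le d_1\}.\]
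This set is $C(a_n+\delta)$-thin. Suppose that $y'\notin Y_n(\delta)$, $|y-y'|\le\delta$ and $y+Q(r)$ meets $P_n$. Then $\beta_i^nr>\delta$ for some $i\le d_1$. Since $\beta_i=\beta_1$, all half-sides of $Q(r)$ exceed $\delta$. Hence $y+Q(r)\subset y'+Q(2r)$.
\end{proof}

\begin{lem}\label{l:key}
Let $G_N=\bigcup_{n\ge N}T^{-n}P_n$. For every $N$ and every cube $D\subset[0,1]^d$,
\[\hc^f(G_N\cap D)\gtrsim f(|D|).\]
Consequently $W(\cp)\in\mathscr G(f)$, and $\ch^f(W(\cp))=\ch^f([0,1]^d)$.
\end{lem}
\begin{proof}
The sets $G_N$ are open and $\hc^f(D)\le f(|D|)$, so the second statement follows from the first and Lemma \ref{l:He}. Put $\ell=|D|$, $c_n=\|\sigma_n\|$, $\mu_n=\sigma_n^{[n]}$ and $\tilde\mu_n=\tilde\sigma_n^{[n]}$. We have $\sum c_n=\infty$, and by Lemma \ref{l:lift}(2),
\begin{equation}\label{eq:one}
\mu_n(B(x,r))\lesssim f(r)\qquad(0<r\le1).
\end{equation}
In particular $c_n\lesssim f(1)\le g(\ell)$.

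\noindent\textbf{Step 1: comparison within a cylinder.} For $m<n$ let
\[X_{m,n}=Z_m+A^{-m}Y_m(\beta_1^{m-n}).\]
Suppose that $x$ and $x'$ lie in the same full cylinder of level $n$, and that $x'\notin X_{m,n}$. For every $z\in Z_m$, the points $y=A^m(x-z)$ and $y'=A^m(x'-z)$ satisfy $|y-y'|\le\beta_1^{m-n}$ and $y'\notin Y_m(\beta_1^{m-n})$. Summing \eqref{eq:stable} over $z$, we get
\begin{equation}\label{eq:compare}
\mu_m(B(x,r))\le\tilde\mu_m(B(x',4r))\qquad\text{for all }r>0.
\end{equation}

\noindent\textbf{Step 2: choice of the times.} Let $q$ and $N'\ge\max(N,n_0(D))$ be large integers with $\beta_1^{-N'}\le\ell$. The series $\sum c_n$ diverges along some residue class modulo $q$. Since $c_n\lesssim g(\ell)$, this class contains a finite set $I\subset[N',\infty)$ with
\begin{equation}\label{eq:I}
\sum_{n\in I}c_n\asymp g(\ell).
\end{equation}
By \eqref{eq:thin}, for every $n\in I$,
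\[\sum_{m\in I,\,m<n}\lm^d(D\cap X_{m,n})\lesssim\ell^d\Big(\sum_{m\ge N'}a_m+\sum_{j\ge q}\beta_1^{-j/2}\Big).\]
We choose $q$ and $N'$ so large that the left side is at most $\kappa\ell^d/4$.

\noindent\textbf{Step 3: choice of the cylinders.} Let $\omega$ be the restriction of $\sum_{m\in I}\tilde\mu_m$ to the closed $4\ell$-neighbourhood of $D$. This neighbourhood meets $z+A^{-m}[-4,4]^d$ for $\lesssim\ell^d(\det A)^m$ points $z\in Z_m$. Hence $\|\omega\|\lesssim\ell^dg(\ell)$ by \eqref{eq:I}. By the Hardy--Littlewood maximal inequality for measures \cite[Theorem 2.19]{Ma}, the set
\[X=\{x':\omega(B(x',\rho))>Kg(\ell)\rho^d\text{ for some }\rho>0\}\]
has volume $\lesssim\ell^d/K$. Fix $K$, depending only on $A$, so that $\lm^d(X)\le\kappa\ell^d/4$.

For $n\in I$, call a full cylinder of level $n$ inside $D$ \emph{good} if it contains a point outside $X\cup\bigcup_{m\in I,\,m<n}X_{m,n}$. By \eqref{eq:kappa}, the good cylinders of level $n$ have total volume at least $\kappa\ell^d/2$. Let $\mu_n'$ be the restriction of $\mu_n$ to their union, and let $\mu=\sum_{n\in I}\mu_n'$. Then $\mu$ is carried by $G_N\cap D$, and
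\[\|\mu\|\ge\tfrac12\kappa\ell^d\sum_{n\in I}c_n\gtrsim f(\ell).\]

\noindent\textbf{Step 4: the measure of a cube.} Let $B$ be a cube with $r=|B|\le\ell$ and $\mu(B)>0$. Let $n$ be the largest element of $I$ such that $B$ meets a good cylinder of level $n$. Take a point $x\in B$ in this cylinder, and a point $x'$ of the cylinder as in the definition of goodness. By \eqref{eq:one} and \eqref{eq:compare}, and since $x'\notin X$,
\[\mu(B)\le\mu_n(B(x,r))+\sum_{m\in I,\,m<n}\mu_m(B(x,r))\lesssim f(r)+\omega(B(x',4r))\lesssim f(r)+g(\ell)r^d.\]
As $g(\ell)\le g(r)$, we obtain $\mu(B)\lesssim f(|B|)$. The mass distribution principle completes the proof of the lemma and of Theorem \ref{t:main}.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}
In both examples, many different times produce essentially the same preimage.

\subsection{Open targets}
Here the constants may depend on $f$. Choose $0=N_0<N_1<\cdots$ with $\sum_{N_{j-1}<n\le N_j}\delta_n^d\ge j^2$. Consider the quantity \eqref{eq:Phi} at time $N_j$ for the target $(0,v)^d$. For $v=1$ it is comparable to $\inf_{r\le1}f(r)/r^d$, which is positive because $\ch^f([0,1]^d)>0$. It changes by a factor of at most $2^d$ when $v$ is halved, and it tends to $0$ with $v$. So Lemma \ref{l:convex} provides an open cube $V_j$ with $\hc^f(T^{-N_j}V_j)\asymp j^{-2}$.

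Let $N_{j-1}<n\le N_j$, and cover $[0,1]^d$ by $\lesssim\delta_n^{-d}$ open cubes of side $\delta_n$. By subadditivity, one of them meets $T^{-(N_j-n)}V_j$ in an open set $P_n$ with $\hc^f(T^{-n}P_n)\gtrsim\delta_n^dj^{-2}$. The series of contents therefore diverges. However, $W(\cp)\subset\limsup_jT^{-N_j}V_j$, and this set is $\ch^f$-null since $\sum j^{-2}<\infty$.

\subsection{A non-diagonal matrix}
Identify $\R^4$ with $\mathbb C^2$ and $\Z^4$ with $\Z[i]^2$. Let
\[\alpha=2+i,\qquad U=\begin{pmatrix}0&-1\\1&1+i\end{pmatrix},\qquad A=\alpha U.\]
The matrix $U$ is an automorphism of the torus. Its eigenvalues are $(1+i\pm\sqrt{-4+2i})/2$. The smaller one, $\theta$, has modulus $0.588\ldots$ and eigenvector $e=(1,-\theta)$. Since $|\alpha\theta|>1$, the matrix $A$ is expanding.

The norm of $-4+2i$ is $20$, which is not a square. So $-4+2i$ is not a rational multiple of a square in $\Q(i)$. Hence $\Q(i,\theta)$ has degree $4$ and is not of the form $\Q(i,\sqrt m)$ with $m\in\Q$. It follows that $\Q(i,\theta)\cap\R=\Q$.

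Let $H_k=\{x:\re(\alpha^kx_1)\in\Z\}$, a closed subgroup of the torus. The line $L_k=\R\,i\alpha^{-k}e$ is dense in $H_k$. Indeed, the character $\re(ux_1+vx_2)$, where $u,v\in\Z[i]$, is trivial on $L_k$ exactly when $\alpha^{-k}(u-v\theta)$ is real, and hence rational. This means that $v=0$ and $u\in\Z\alpha^k$, because no rational prime divides $\alpha^k$.

\begin{lem}\label{l:segments}
Let $j\in\N$ and $0<w<1$. For all large $N$ there are compact segments $S_n\subset(0,1)^4$, $N-j<n\le N$, such that $T^{-n}S_n$ is a $w|\alpha|^{-N}$-dense subset of $H_N$.
\end{lem}
\begin{proof}
Fix $0\le k<j$ and let $n=N-k$. The norm of the real functional $y\mapsto\re(\alpha^k(U^{-n}y)_1)$ tends to infinity with $n$, as one sees on $\mathbb Ce$. So for large $N$ it takes an integer value at some $y\in[1/4,3/4]^4$. Let $S_n$ be the segment of length $1/4$ centred at $y$ and parallel to $U^nL_k$. Then $U^{-n}S_n$ lies in $H_k$, is parallel to $L_k$, and has length $\asymp|\theta|^{-n}$. For any given $\varepsilon>0$ it is therefore $\varepsilon$-dense in $H_k$ once $N$ is large. The preimages of $U^{-n}S_n$ and $H_k$ under multiplication by $\alpha^n$ are $T^{-n}S_n$ and $H_N$. It suffices to take $\varepsilon=w|\alpha|^{-j}/2$.
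\end{proof}

We construct $f$ and the targets together. Put $N_0=0$, $\rho_0=1$ and $f(t)=t^4$ for $t\ge1$. Suppose that $f$ is defined on $[\rho_{j-1},\infty)$, with $g_j:=f(\rho_{j-1})/\rho_{j-1}^4\ge1$. Apply Lemma \ref{l:segments} with $w_j=1/(2j^2g_j)$ and with $N_j\ge N_{j-1}+j$ so large that $|\alpha|^{-N_j}\le\rho_{j-1}$. Put $r_j=w_j|\alpha|^{-N_j}$.

For $n$ in the block $(N_j-j,N_j]$, let $P_n\subset(0,1)^4$ be an open parallelepiped containing $S_n$, so close to $S_n$ that $T^{-n}P_n$ lies within $r_j$ of $H_{N_j}$. Choose $0<\rho_j<r_j$ such that, for these $n$, the set $T^{-n}P_n$ contains the closed $\rho_j$-neighbourhood of $T^{-n}S_n$. Define
\[f(t)=g_j\max(t,r_j)^4\qquad(\rho_j\le t\le\rho_{j-1}).\]
Since $f(\rho_j)\le f(\rho_{j-1})/16$, this produces a regular dimension function. For $n$ outside the blocks, let $P_n$ be an open cube with $\hc^f(T^{-n}P_n)\le2^{-n}$.

The lift of $H_{N_j}$ to $\R^4$ is a family of parallel hyperplanes at Euclidean distance $|\alpha|^{-N_j}$. So its $r_j$-neighbourhood in the torus is covered by $\lesssim w_jr_j^{-4}$ cubes of side $r_j$. The union of the sets $T^{-n}P_n$ over the $j$th block thus has content $\lesssim w_jg_j\asymp j^{-2}$. Hence $\ch^f(W(\cp))=0$.

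Now let $n$ be in the $j$th block, and let $F$ be a maximal $r_j$-separated subset of $T^{-n}S_n$. It is $2r_j$-dense in $H_{N_j}$, so $\#F\asymp w_jr_j^{-4}$. A ball of radius $t\ge|\alpha|^{-N_j}$ contains $\lesssim w_j(t/r_j)^4$ points of $F$. Let $\mu$ spread the mass $f(r_j)$ uniformly over each cube $B(x,\rho_j)$, $x\in F$. Then $\|\mu\|\asymp j^{-2}$, and
\[\mu(B(x,t))\lesssim\begin{cases}f(r_j)\min(1,t/\rho_j)^4&\text{if }t\le r_j,\\ g_jt^4&\text{if }r_j\le t\le\rho_{j-1},\\ w_jg_jt^4&\text{if }t\ge\rho_{j-1}.\end{cases}\]
Each bound is at most $f(t)$. So $\hc^f(T^{-n}P_n)\gtrsim j^{-2}$ for each of the $j$ times in the block, and the series diverges.

\section{Proofs of Theorems \ref{t:dim} and \ref{t:balls}}\label{s:dim}
We begin with the analogue of Lemma \ref{l:convex} for endomorphisms. Let $C$ be a symmetric convex body and $\Gamma$ a lattice. For $M\ge1$, a translate of $MC$ is covered by $\lesssim M^d$ translates of $C/2$. Two points in one of these differ by a point of $C$, so
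\begin{equation}\label{eq:count}
\#\big((x+MC)\cap\Gamma\big)\lesssim M^d\,\#(C\cap\Gamma).
\end{equation}
Put $v(C)=\lm^d(C)/\#(C\cap\Z^d)$.

\begin{lem}\label{l:toral}
Let $T$ be an expanding endomorphism, and let $P$ be a convex set with non-empty interior and $|P|\le1$, regarded modulo $\Z^d$. Put $C_{n,r}=\overline P-\overline P+A^nB(0,r)$. Then for $s>0$,
\[\hc^s(T^{-n}P)\asymp\hc^s(T^{-n}P^\circ)\asymp\inf_{0<r\le1}r^{s-d}v(C_{n,r}).\]
\end{lem}
\begin{proof}
Write $K=\overline P-\overline P$, $Q=A^nB(0,r)$ and $C=K+Q$. Each point in the projection of $C$ to the torus has at least $\#(C\cap\Z^d)$ preimages in $2C$. So the projection has measure at most $2^dv(C)$. The map $T^n$ preserves measure and sends the $r$-neighbourhood of $T^{-n}P$ into a translate of this projection. Thus $T^{-n}P$ is covered by $\lesssim r^{-d}v(C)$ cubes of side $r$, which gives the upper bound.

For the lower bound, let $\mu$ be normalized Lebesgue measure on $T^{-n}P^\circ$. Then
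\[\mu(B(x,r))\le\frac{|\det A|^{-n}}{\lm^d(P)}\sum_{k\in\Z^d}\lm^d\big((P+k)\cap(A^nx+Q)\big).\]
The non-zero terms have $k$ in a translate of $C$, so there are $\lesssim\#(C\cap\Z^d)$ of them. Each is at most $\lm^d(K\cap2Q)\le2^d\lm^d(K\cap Q)$. Since $\mathbf 1_{2K}*\mathbf 1_{2Q}\ge\lm^d(K\cap Q)$ on $C$, we have
\[\lm^d(K\cap Q)\lm^d(C)\le4^d\lm^d(K)\lm^d(Q)\lesssim\lm^d(P)|\det A|^nr^d,\]
where $\lm^d(K)\lesssim\lm^d(P)$ by John's theorem. Hence $\mu(B(x,r))\lesssim r^d/v(C)$, and the mass distribution principle applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}
The upper bound follows from Section \ref{ss:conv}. For the lower bound we use the same criterion as \cite{He1}.

\begin{lem}[{\cite[Corollary 2.6]{He2}}]\label{l:LIP}
Let $F_n$ be open subsets of $[0,1]^d$, and let $s>0$. Suppose that for each $0<t<s$ there is $c_t>0$ such that $\limsup_n\hc^t(F_n\cap D)\ge c_t|D|^d$ for every cube $D\subset[0,1]^d$. Then $\limsup F_n$ belongs to $\mathscr G^s([0,1]^d)$ and has dimension at least $s$.
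\end{lem}

\begin{lem}\label{l:poly}
Let the $P_n$ be open, and let $0<t<s\le d$. Suppose that $\hc^s(T^{-n}P_n)\ge n^{-M}$ for some $M$ and infinitely many $n$. Then $\limsup_n\hc^t(T^{-n}P_n\cap D)\gtrsim|D|^d$ for every cube $D\subset[0,1]^d$.
\end{lem}
\begin{proof}
Fix $\eta<1$ with $\|A^{-n}\|\lesssim\eta^n$. For each of the given $n$ we construct a measure $\mu_n$ on $T^{-n}P_n$ such that
\[\mu_n(B(x,r))\lesssim\begin{cases}n^Mr^s&\text{if }r\le\eta^n,\\ r^d&\text{if }\eta^n\le r\le1,\end{cases}\qquad\mu_n(D)\gtrsim|D|^d\quad\text{if $n$ is large}.\]
For large $n$ these bounds give $\mu_n(B(x,r))\lesssim r^t$ for all $r\le1$. The lemma then follows from the mass distribution principle.

For a product of $\beta$-transformations, normalize the measure of Lemma \ref{l:open} and take its lift. The bounds follow from Lemma \ref{l:lift}(2) and \eqref{eq:kappa}.

For an endomorphism, normalize a Frostman measure on $T^{-n}P_n$ and average it over the translations by the finite group $A^{-n}\Z^d/\Z^d$. These translations preserve $T^{-n}P_n$, and averaging preserves the first bound. The averaged measure gives each tile $A^{-n}(k+[0,1)^d)$, $k\in\Z^d$, a mass equal to its volume. The tiles have diameter $\lesssim\eta^n$, which gives the other two bounds.
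\end{proof}

By Lemmas \ref{l:convex} and \ref{l:toral}, replacing convex targets by their interiors does not change $s^*$. Clearly $s^*\le d$. If $0<t<s<s^*$, then $\hc^s(T^{-n}P_n)\ge n^{-2}$ for infinitely many $n$. Lemmas \ref{l:poly} and \ref{l:LIP} now give the theorem.

\subsection{Proof of Theorem \ref{t:balls}}
We estimate $v(C_{n,r})$ for $C_{n,r}=B(0,2\psi(n))+A^nB(0,r)$. For $n\ge2$, let $n^{O(1)}$ denote a factor between $n^{-M}$ and $n^M$, with $M$ depending only on $A$.

Write $A=SU$, where $S$ is semisimple, $U$ is unipotent, and these matrices are rational and commute. We have $\|U^{\pm n}\|\lesssim n^d$. By \eqref{eq:count}, replacing $A$ by $S$ changes $v(C_{n,r})$ by a factor $n^{O(1)}$.

Since $S$ is semisimple, $\Q^d$ can be identified with $\bigoplus_jK_j$, where $K_j$ is the number field generated by a root of the $j$th irreducible factor, and $S$ acts as multiplication by that root. The embeddings of $K_j$ give coordinates $\xi_k$, $k\in J_j$, on $K_j\otimes\R$. They are real or come in conjugate pairs, and $S$ multiplies $\xi_k$ by $\lambda_k$. Up to bounded dilations, the body becomes $\prod_jC_j$, where
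\[C_j=\{|\xi_k|\le\rho_k\text{ for }k\in J_j\},\qquad\rho_k=\max(\psi(n),|\lambda_k|^nr).\]
The lattice $\Z^d$ is commensurable with $\bigoplus_j\mathcal O_j$, where $\mathcal O_j$ is the ring of integers of $K_j$. By \eqref{eq:count}, the two lattices have comparable numbers of points in any symmetric convex body.

The volume of $C_j$ is comparable to $w_j=\prod_{k\in J_j}\rho_k$. We claim that
\[\#(C_j\cap\mathcal O_j)\asymp\max(1,w_j).\]
By averaging, some translate of $C_j$ contains $\gtrsim w_j$ points of $\mathcal O_j$, so the lower bound follows from \eqref{eq:count}. If $w_j<1$, then $C_j\cap\mathcal O_j=\{0\}$, since a non-zero algebraic integer has norm at least $1$ in absolute value. If $w_j\ge1$, the same applies to $(2w_j)^{-1/\#J_j}C_j$, and \eqref{eq:count} in dimension $\#J_j$ gives the upper bound. Therefore
\[v(C_{n,r})=n^{O(1)}\prod_{j=1}^m\min(1,w_j).\]

Write $\psi(n)=e^{-n\tau_n}$ and $r=e^{-nt}$, and define
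\[\Theta(u,t)=\sum_{j=1}^m\Big(\sum_{k\in J_j}\min(u,t-l_k)\Big)^+,\qquad\Delta(u)=\sup_{t>0}\frac{\Theta(u,t)}t.\]
Lemma \ref{l:toral} gives
\begin{equation}\label{eq:ball}
\hc^s(T^{-n}P_n)=n^{O(1)}\exp\Big(-n\sup_{t\ge0}\big(\Theta(\tau_n,t)-(d-s)t\big)\Big).
\end{equation}
The function $\Theta$ is non-decreasing and $d$-Lipschitz in $u$, and it vanishes for $t\le\min_kl_k$. So $\Delta$ is continuous.

Let $\tau<\infty$. If $s>d-\Delta(\tau)$, then $\Theta(\tau,t)>(d-s)t$ for some $t$, and the contents \eqref{eq:ball} decay exponentially. If $0<s<d-\Delta(\tau)$, then $\Delta(\tau_n)<d-s$ for infinitely many $n$. For these $n$ the supremum in \eqref{eq:ball} is $0$, so Lemmas \ref{l:poly} and \ref{l:LIP} apply. Hence $\hdim W(\cp)=d-\Delta(\tau)$.

The function $\Theta(\tau,\cdot)$ vanishes at $0$, is convex between consecutive points of $\{0,\tau+l_1,\dots,\tau+l_d\}$, and is constant after the last of them. So the supremum defining $\Delta(\tau)$ is attained at some $t=\tau+l_i$. There $\min(\tau,t-l_k)=\tau-(l_k-l_i)^+$, which gives the stated formula.

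Finally, if $\tau=\infty$, then $\psi(n)\le e^{-un}$ eventually, for every $u>0$. Hence
\[\hdim W(\cp)\le d-\Delta(u)\le d-\frac{du}{u+\max_kl_k},\]
and the right side tends to $0$ as $u\to\infty$.

\end{document}
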